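\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{The Capacity of Interactive Secure Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Consider $K$ parties with pairwise secure links and independent local randomness, of which any $T$ may collude. Sun recently showed that adding their inputs securely takes exactly $K(K-1)/(K-T)$ transmitted symbols per symbol of the sum. For multiplication, the other operation of secure computation, the cost for general $K$ and $T$ has been known only up to constant factors. We determine it exactly for inner products of long inputs, for all $1\le T<K/2$. For the pairwise inner products of $K$ private vectors, the optimal communication rate is $K(K-1)/(K-2T)$ and the optimal total randomness rate is $KT/(K-2T)$. More generally, we find the capacity region, including the randomness of each party, for every symmetric quadratic function in odd characteristic, for almost every quadratic function, and for every quadratic function when $T=1$. The converse covers nonlinear protocols with any number of rounds, and rests on an inequality that limits how much a set of parties can learn from one more member. The same inequality shows that converting additive shares into Shamir shares, the degree reduction step of honest-majority protocols, costs exactly $2K(K-1)/(K-T)$, so the best known cost of four symbols per party is asymptotically optimal. It also gives the exact cost of a symbolwise multiplication gate on additive shares for $K=2T+1$, and of matrix multiplication with the help of servers.
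\end{abstract}

\section{Introduction}\label{sec:intro}

Secure computation is built from addition and multiplication. In the standard information-theoretic model~\cite{BGW88,CCD88}, $K$ parties are joined by pairwise secure links, start with independent local randomness, interact for any number of rounds, and must protect their inputs from any $T$ colluding parties. Sun~\cite{Sun26} determined the capacity of addition in this model: the optimal communication rate is $K(K-1)/(K-T)$, and the optimal total randomness rate is $T(K-1)/(K-T)$. Multiplication is of a different nature. It requires an honest majority, $T<K/2$, and it accounts for nearly all the communication of general protocols. We study its capacity. The basic product of long inputs is the inner product, and we allow any fixed list of quadratic forms, summed over $L$ samples of the inputs. This includes the second moments of data whose columns belong to different parties, matrix products with a long inner dimension, and inner products of additively shared vectors.

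The order of the cost is known. Packed secret sharing~\cite{FY92} computes inner products with $O(K/(K-2T))$ transmitted symbols per input symbol. Damg{\aa}rd, Larsen and Nielsen~\cite{DLN19} proved a lower bound of order $T/(K-2T)$ for an inner product function; see also~\cite{HPY26}. These results leave the capacity open. They also do not say how the cost depends on the function, or how much randomness is needed. For the multiplication of shared values with $K=2T+1$, the cost per party has been lowered from $6$ symbols~\cite{DN07} to $5.5$~\cite{GSZ20} and then to $4$~\cite{ATLAS21}, and we know of no lower bound that indicates where this sequence must stop. Appendix~\ref{app:tcs} compares these results with ours.

Our main result (Section~\ref{sec:results}) gives the capacity region for all $K$ and $1\le T<K/2$. Suppose that party $k$ has $a_k$ vectors that enter the products individually, and that every party has $b$ further vectors that enter only through their sums over all parties. Let
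\begin{equation}\label{eq:rho}
\rho_k\triangleq\frac{a_k}{K-2T}+\frac{b}{K-T}\Big(1+\frac1{K-2T}\Big).
\end{equation}
Then the optimal communication rate is $(K-1)\sum_k\rho_k$, the optimal total randomness rate is $T\sum_k\rho_k$, and the randomness rates of the parties form an explicit polyhedron. We call $(a_1,\ldots,a_K;b)$ the \emph{type} of the function. Every symmetric quadratic function in odd characteristic has a type, as does almost every quadratic function, and for $T=1$ all of them do.

For $(K,T)=(5,2)$, where the sum has communication rate $20/3$, the pairwise inner products of five private vectors have rate $20$, and the inner product of two additively shared vectors has rate $80/3$. The schemes (Section~\ref{sec:scheme}) are assembled from known tools and have two phases.
\begin{itemize}
\item \emph{Phase 1: sharing.} Each individual vector is secret shared with $K-2T$ symbols in a polynomial. A vector that enters through a sum is shared more densely, with $K-T$ symbols in a polynomial, and every party then reshares the sum of the shares it received.
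\item \emph{Phase 2: local products.} Each party multiplies its shares, and the results are added securely at a cost that does not grow with $L$.
\end{itemize}

The main contribution is the converse (Section~\ref{sec:converse}). An inner product forces a transition: any $T$ parties know nothing about the other factors, while any $K-T$ parties know almost all of them. We prove that the speed of such a transition is limited by the traffic. When a set of parties gains a member, its uncertainty about any secret, divided by the number of parties outside the set, drops on average by at most the load of one directed link. The proof follows the total correlation of the honest parties, given the view of the others, through the protocol. Taking the messages themselves as part of the secret makes the cost of the transition add to the cost of summation, which produces the two terms that multiply $b$ in~\eqref{eq:rho}.

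Three further problems yield to the same argument (Section~\ref{sec:gen}). Converting additive shares into Shamir shares has optimal rate $2K(K-1)/(K-T)$, which is $4(K-1)/(K+1)$ per party when $K=2T+1$. A symbolwise multiplication gate on additive shares has optimal rate $5K(K-1)/(K-T)$ when $K=2T+1$, exactly five times that of addition. Multiplying matrices with the help of $K$ servers takes exactly $K/(K-2T)$ transmitted symbols per input symbol.

\subsection{Related Work}

We follow the model of~\cite{Sun26}, and take from that paper the averaging over honest sets, the restriction to coalitions that contain a fixed set, and the idea of letting $T$ suppliers draw all the randomness. It also uses the unconditional total correlation of the final views, for secure all-reduce. Data, Prabhakaran and Prabhakaran~\cite{DPP16} prove lower bounds for three parties that are tight for several functions. The monotonicity of total correlation under public communication comes from secret key agreement~\cite{CMS02,CN04}; we use it with the coalition in the role of the eavesdropper. That one side of a two-party inner product protocol must give up its input underlies~\cite{DLN19}, and our version uses the character sum bound of Chor and Goldreich~\cite{CG88}. The schemes combine packed sharing~\cite{BM84,FY92}, resharing~\cite{GRR98}, and an inner product identity for Reed--Solomon codes, a form of which gives the upload cost $K/(K-2T)$ in secure distributed matrix multiplication~\cite{MLG20}.

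\section{Problem Statement}\label{sec:model}

Write $[K]\triangleq\{1,\ldots,K\}$ and $\cB^c\triangleq[K]\setminus\cB$. A set in a subscript denotes a tuple, and the subscript $\Sigma$ denotes the sum over all parties. Entropies are in $q$-ary units.

Let $1\le T<K/2$. Party $k\in[K]$ has an input $W_k$ of $L$ samples $W_k(\ell)\in\Fq^{m_k}$ and local randomness $Z_k\in\Fq^{L_{Z_k}}$. All these symbols are independent and uniform. Put $\Omega_k\triangleq(W_k,Z_k)$, $W\triangleq W_{[K]}$ and $\Omega\triangleq\Omega_{[K]}$. A \emph{quadratic function} is given by quadratic forms $f_1,\ldots,f_D$ in $w=(w_1,\ldots,w_K)$, $w_k\in\Fq^{m_k}$. Party $K$, the \emph{destination}, wants
\[
F=(F_1,\ldots,F_D),\qquad F_d\triangleq\sum_{\ell\in[L]}f_d\big(W_1(\ell),\ldots,W_K(\ell)\big).
\]

A protocol is a finite sequence of messages $X=(X(1),\ldots,X(N))$. Message $n$ has a fixed sender $i_n$, a fixed receiver $j_n\ne i_n$ and a fixed length, and no third party sees it. The \emph{view} $V_k(n)$ consists of $\Omega_k$ and those of the first $n$ messages that party $k$ sends or receives. The message $X(n)$ is an arbitrary function of $V_{i_n}(n-1)$. A protocol with rounds takes this form when the messages of each round are listed in any order. We write $V_k\triangleq V_k(N)$ for the final view, $X_e$ for the messages on the link $e=\{i,j\}$, and $X_{\partial\cB}$ for the messages between $\cB$ and $\cB^c$. A \emph{coalition} is a set of at most $T$ parties. All parties follow the protocol, which must meet two requirements.
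\begin{itemize}
\item \emph{Correctness.} $F$ is a function of $V_K$.
\item \emph{Security.} Every coalition $\cT$ satisfies
\begin{equation}\label{eq:security}
I(W;V_\cT\,|\,\Omega_\cT,F)=0\ \text{ if }K\in\cT,\qquad I(W;V_\cT\,|\,\Omega_\cT)=0\ \text{ if }K\notin\cT.
\end{equation}
\end{itemize}

With $L_X$ the total length of the messages, the \emph{communication rate} is $R_X\triangleq L_X/L$, the \emph{randomness rate} of party $k$ is $R_{Z_k}\triangleq L_{Z_k}/L$, and $R_Z\triangleq\sum_kR_{Z_k}$. The parameters $K,T,q$ and the forms are fixed. A tuple $(R_X,R_{Z_1},\ldots,R_{Z_K})$ is \emph{achievable} if it bounds from above the upper limits of the rates of a sequence of protocols with $L\to\infty$. The \emph{capacity region} is the closure of the set of achievable tuples.

Since $F$ has only $D$ symbols, \eqref{eq:security} implies
\begin{equation}\label{eq:weak}
I(W;V_\cT\,|\,\Omega_\cT)=o(L)\quad\text{for every coalition }\cT.
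\end{equation}
Our converse needs only~\eqref{eq:weak} and a vanishing probability of error. Our schemes are exactly correct and perfectly secure for every fixed value of the inputs.

\section{Main Result}\label{sec:results}

For $\cB\subset[K]$, separate the terms of $f_d$ that cross the cut:
\[
f_d(w)=f_d(w_\cB,0)+f_d(0,w_{\cB^c})+w_{\cB^c}^\top C_{d,\cB}\,w_\cB.
\]
Let $\cL_\cB$ be the space of linear forms in $w_\cB$ spanned by the rows of $C_{1,\cB},\ldots,C_{D,\cB}$. These are the forms that get multiplied by inputs from outside $\cB$. The function has \emph{type} $(a_1,\ldots,a_K;b)$ if for each $k$ there are $a_k+b$ linearly independent linear forms in $w_k$, arranged as a vector $\alpha_k$ of length $a_k$ and a vector $\beta_k$ of length $b$, such that
\begin{itemize}
\item[(T1)] each $f_d$ is a quadratic form in $(\alpha_1,\ldots,\alpha_K,\beta_\Sigma)$ plus \emph{local terms}, that is, terms that depend on a single $w_k$;
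\item[(T2)] for $1\le|\cB|\le T$, the space $\cL_\cB$ contains the entries of $\alpha_k$, $k\in\cB$, and of $\sum_{k\in\cB}\beta_k$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $1\le T<K/2$. For a quadratic function of type $(a_1,\ldots,a_K;b)$ over any $\Fq$, with $\rho_k$ as in~\eqref{eq:rho}, the capacity region consists of the nonnegative tuples with
\begin{equation}\label{eq:region}
\begin{aligned}
R_X&\ge(K-1)\sum_{k\in[K]}\rho_k,\\
\sum_{k\notin\cA}R_{Z_k}&\ge(T-|\cA|)\sum_{k\notin\cA}\rho_k,\qquad\forall\,\cA\subset[K],\ |\cA|<T.
\end{aligned}
\end{equation}
\end{theorem}

Call a quadratic function \emph{symmetric} if all $m_k$ are equal and the span of $f_1,\ldots,f_D$ is invariant under permutations of the parties.

\begin{theorem}\label{thm:types}
Let $1\le T<K/2$.
\begin{itemize}
\item[(i)] If $q$ is odd, every symmetric quadratic function has a type $(a,\ldots,a;b)$.
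\item[(ii)] If $m_k=m$ for all $k$, then all but a fraction at most $2^Kq^{-(K-2T)m}$ of the lists $f_1,\ldots,f_D$ have type $(m,\ldots,m;0)$.
\item[(iii)] If $T=1$, every quadratic function has a type, with $a_k=\dim\cL_{\{k\}}$ and $b=0$.
\end{itemize}
\end{theorem}

Several comments are in order.
\begin{itemize}
\item \emph{Proofs.} Theorem~\ref{thm:main} is proved in Sections~\ref{sec:converse} and~\ref{sec:scheme}. Theorem~\ref{thm:types} is linear algebra and is proved in Appendix~\ref{app:types}.
\item \emph{Pairwise inner products.} If each party has one vector and the forms are $w_jw_k$, $j<k$, the type is $(1,\ldots,1;0)$ over every field. The optimal rates are
\[
R_X=\frac{K(K-1)}{K-2T},\qquad R_Z=\frac{KT}{K-2T}.
\]
If party $k$ has $m_k$ vectors and all inner products between different parties are wanted, the type is $(m_1,\ldots,m_K;0)$, provided that more than T of the $m_k$ are positive.
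\item \emph{Product of two sums.} If $w_k=(x_k,y_k)$ and the single form is $x_\Sigma y_\Sigma$, the type is $(0,\ldots,0;2)$ over every field. The optimal communication rate is that of two secure sums multiplied by $1+1/(K-2T)$.
\item \emph{Extreme points.} Each extreme point of the randomness polyhedron is given by a list of distinct parties $p_1,\ldots,p_T$:
\begin{equation}\label{eq:extreme}
R_{Z_{p_t}}=(T-t)\rho_{p_t}+\sum_{k\notin\{p_1,\ldots,p_{t-1}\}}\rho_k,\quad t\in[T],\qquad R_{Z_k}=0\ \text{otherwise}.
\end{equation}
All of them are compatible with the optimal communication rate. Thus extra randomness never saves communication, and extra communication never saves randomness.
\end{itemize}

For pairwise inner products the bounds can be read as follows, with $\sigma$ the average load of a directed link.

\emph{Step 1: a transition.} A set of $T$ parties is uncertain about all $L$ symbols of each outside party. A set of $K-T$ parties is uncertain about only $o(L)$ of them.

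\emph{Step 2: its speed.} One more member lowers the uncertainty per outside party by at most $\sigma$. The transition takes $K-2T$ such steps, so $\sigma\ge L/(K-2T)-o(L)$.

\emph{Step 3: the two costs.} There are $K(K-1)$ directed links, which gives $R_X$. The speed is in fact limited by the part of the load that is new to a coalition containing the receiver. So $T$ parties receive $T(K-T)\sigma$ symbols of fresh entropy, and by security it comes from the randomness of the other $K-T$ parties. Each party therefore generates $T\sigma$ symbols on average, which gives $R_Z$.

\section{Converse}\label{sec:converse}

We prove three lemmas that do not assume security, apply them to $(K,T)=(5,2)$, and then treat the general case. We use two standard facts about protocols. First, $V_\cB$ is a function of $(\Omega_\cB,X_{\partial\cB})$, and
\begin{equation}\label{eq:cut}
\Omega_\cB\text{ and }\Omega_{\cB^c}\text{ are independent given }X_{\partial\cB}.
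\end{equation}
Indeed, $X_{\partial\cB}=x$ holds exactly when each side, fed the incoming messages listed in $x$, produces the outgoing messages listed in $x$. This is one condition on $\Omega_\cB$ and one on $\Omega_{\cB^c}$. Second, since a sender knows its message in advance, every set $\cS$ satisfies
\begin{equation}\label{eq:incr}
H(V_\cS(n))-H(V_\cS(n-1))=
\begin{cases}
H(X(n)\,|\,V_\cS(n-1)),&i_n\notin\cS,\ j_n\in\cS,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

The first lemma says that if one factor of an inner product is hidden from a cut, the other is visible on it.

\begin{lemma}[Recoverability]\label{lem:recover}
Fix $r\ge1$ and a set $\cB$, and consider a sequence of protocols with $L\to\infty$. Let $\Phi,\Psi\in\Fq^{rL}$ be functions of $\Omega_\cB$ and $\Omega_{\cB^c}$, respectively. Suppose that some party computes a symbol $\langle\Phi,\Psi\rangle+g(\Omega_\cB)+g'(\Omega_{\cB^c})$ from its view with error probability $\epsilon\to0$. Then
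\[
H(\Phi\,|\,X_{\partial\cB})+H(\Psi\,|\,X_{\partial\cB})\le rL+o(L).
\]
In particular, if $H(\Psi\,|\,V_\cB)\ge rL-o(L)$, then $H(\Phi\,|\,X_{\partial\cB})=o(L)$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Condition on a value of $X_{\partial\cB}$ at which the error probability is at most $\delta^2/4$. By~\eqref{eq:cut} the two sides are independent. The output of the party is now a function of the data on its own side, so we can absorb it into $g$ or $g'$. Then $\langle\Phi,\Psi\rangle+g+g'=0$ except with probability at most $\delta^2/4$.

Under this conditional law let $s=H(\Phi)-\delta rL-1$, and let $E$ be the event that $\Phi$ takes a value of probability at most $q^{-s}$. Then $\Pr(E)\ge\delta$. This is clear if $s\le0$. Otherwise at most $q^s$ values are excluded by $E$, so $H(\Phi)\le1+s+\Pr(E)\,rL$. Define $s'$ and $E'$ in the same way for $\Psi$.

Condition further on $E\cap E'$, which has probability at least $\delta^2$. The two sides remain independent, and the identity fails with probability at most $1/4$. Each value of $\Phi$ now has probability at most $q^{-s}/\delta$, and each value of $\Psi$ at most $q^{-s'}/\delta$. Let $\chi$ be a nontrivial additive character of $\Fq$, and put $u(\phi)=\mathbb E[\chi(g)1\{\Phi=\phi\}]$ and $v(\psi)=\mathbb E[\chi(g')1\{\Psi=\psi\}]$. Then $\|u\|_2^2\le q^{-s}/\delta$ and $\|v\|_2^2\le q^{-s'}/\delta$. The matrix with entries $\chi(\langle\phi,\psi\rangle)$ is $q^{rL/2}$ times a unitary matrix, so
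\[
\frac12\le\big|\mathbb E\,\chi(\langle\Phi,\Psi\rangle+g+g')\big|
=\Big|\sum_{\phi,\psi}u(\phi)v(\psi)\chi(\langle\phi,\psi\rangle)\Big|\le\frac{q^{(rL-s-s')/2}}{\delta}.
\]
Hence, at the chosen value of $X_{\partial\cB}$, we have $H(\Phi)+H(\Psi)\le(1+2\delta)rL+2+2\log_q(2/\delta)$.

By Markov's inequality the remaining values of $X_{\partial\cB}$ have total probability at most $4\epsilon/\delta^2$, and at them the sum of the entropies is at most $2rL$. Average, let $L\to\infty$, and then let $\delta\to0$. The last claim follows because $X_{\partial\cB}$ is part of $V_\cB$.
\end{proof}

The second lemma bounds what a set of parties gains from one more member by the traffic among the parties outside it.

\begin{lemma}[One More Member]\label{lem:step}
Let $|\cH|=h\ge2$ and $\cS=\cH^c$. For every protocol and every function $Q$ of $\Omega$,
\begin{equation}\label{eq:step}
(h-1)H(Q\,|\,V_\cS)-\sum_{j\in\cH}H(Q\,|\,V_{\cS\cup\{j\}})\le\sum_{n:\ i_n,j_n\in\cH}H\big(X(n)\,\big|\,V_{\cS\cup\{j_n\}}(n-1)\big).
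\end{equation}
The right side is at most the total length of the messages inside $\cH$.
\end{lemma}

\begin{proof}
Let $\Theta(n)$ be the total correlation of the views in $\cH$ given the view of $\cS$,
\begin{align*}
\Theta(n)&\triangleq\sum_{j\in\cH}H(V_j(n)\,|\,V_\cS(n))-H(\Omega\,|\,V_\cS(n))\\
&=\sum_{j\in\cH}H(V_{\cS\cup\{j\}}(n))-(h-1)H(V_\cS(n))-H(\Omega).
\end{align*}
By independence, $\Theta(0)=0$. Apply~\eqref{eq:incr} to the second expression. If $i_n\in\cS$, nothing changes. If $i_n\in\cH$ and $j_n\in\cS$, the change is
\[
\sum_{j\in\cH\setminus\{i_n\}}\Big(H\big(X(n)\,|\,V_{\cS\cup\{j\}}(n-1)\big)-H\big(X(n)\,|\,V_\cS(n-1)\big)\Big)\le0.
\]
If $i_n,j_n\in\cH$, the change is $H(X(n)\,|\,V_{\cS\cup\{j_n\}}(n-1))$. So $\Theta(N)$ is at most the right side of~\eqref{eq:step}.

The views of all parties determine $\Omega$, so $\sum_{j\in\cH}H(V_j\,|\,V_\cS,Q)-H(\Omega\,|\,V_\cS,Q)\ge0$. Subtracting this quantity from $\Theta(N)$ gives
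\[
\Theta(N)\ge\sum_{j\in\cH}I(Q;V_j\,|\,V_\cS)-H(Q\,|\,V_\cS),
\]
which is the left side of~\eqref{eq:step}.
\end{proof}

The third lemma sums these steps. It holds for $1\le T\le K-2$. Fix $\cA$ with $|\cA|<T$, and put $K'=K-|\cA|$ and $T'=T-|\cA|$. For a message with $i_n,j_n\notin\cA$, let $\nu_n$ be the average of $H(X(n)\,|\,V_\cT(n-1))$ over the sets $\cT$ of size $T$ that contain $\cA\cup\{j_n\}$ and avoid $i_n$. Define the \emph{effective load}
\[
\sigma\triangleq\frac1{K'(K'-1)}\sum_{n:\ i_n,j_n\notin\cA}\nu_n.
\]
For a function $Q$ of $\Omega$, let $G_Q(h)$ and $\gamma_Q(h)$ be the averages of
\[
H(Q\,|\,V_{\cH^c})\qquad\text{and}\qquad H(X\,|\,V_{\cH^c},Q)
\]
over the sets $\cH\subseteq\cA^c$ of size $h$. Let $\eta$ be the average of the leakage $I(W;V_\cT\,|\,\Omega_\cT)$ over the sets $\cT\supseteq\cA$ of size $T$.

\begin{lemma}[Transition Bound]\label{lem:transition}
Every protocol satisfies
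\begin{equation}\label{eq:costs}
L_X\ge K'(K'-1)\sigma,\qquad\sum_{k\notin\cA}L_{Z_k}\ge T'K'\sigma-\frac{K'}{K-T}\,\eta.
\end{equation}
Moreover, for every function $Q$ of $\Omega$ and $1\le h_0<h_1=K-T$,
\begin{equation}\label{eq:transition}
\sigma\ge\frac1{h_1-h_0}\Big(\frac{G_Q(h_1)}{h_1}-\frac{G_Q(h_0)}{h_0}\Big)+\frac{\gamma_Q(h_1)}{h_1(h_1-1)}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Costs.} Each $\nu_n$ is at most the length of $X(n)$, which gives the bound on $L_X$. By~\eqref{eq:incr}, every $\cT$ satisfies
\[
\sum_{n:\ i_n\notin\cT,\,j_n\in\cT}H\big(X(n)\,|\,V_\cT(n-1)\big)=H(V_\cT\,|\,\Omega_\cT)\le I(W;V_\cT\,|\,\Omega_\cT)+\sum_{k\notin\cT}L_{Z_k},
\]
because $V_\cT$ is a function of $(W,Z_\cT,Z_{\cT^c})$. Average over $\cT\supseteq\cA$ of size $T$. A message with both ends outside $\cA$ appears on the left with probability $T'(K-T)/(K'(K'-1))$, so the left side averages to at least $T'(K-T)\sigma$. The right side averages to $\eta+\frac{K-T}{K'}\sum_{k\notin\cA}L_{Z_k}$. This proves~\eqref{eq:costs}.

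\emph{Speed.} Let $2\le h\le h_1$, and average~\eqref{eq:step} over the sets $\cH\subseteq\cA^c$ of size $h$. The left side becomes $(h-1)G_Q(h)-hG_Q(h-1)$. A message with both ends outside $\cA$ lies inside $\cH$ with probability $h(h-1)/(K'(K'-1))$. Given this event, $\cS\cup\{j_n\}$ is uniform among the sets of size $K-h+1>T$ that contain $\cA\cup\{j_n\}$ and avoid $i_n$. Replace it by a uniform subset of size $T$ that contains $\cA\cup\{j_n\}$. This can only increase the conditional entropy, and its average becomes $\nu_n$. So the right side averages to at most $h(h-1)\sigma$, and
\begin{equation}\label{eq:speed}
\frac{G_Q(h)}h-\frac{G_Q(h-1)}{h-1}\le\sigma.
\end{equation}
This holds for every function of $\Omega$. Apply it to the pair $(Q,X)$, for which $G_{(Q,X)}=G_Q+\gamma_Q$, and sum over $h_0<h\le h_1$:
\begin{equation}\label{eq:telescope}
(h_1-h_0)\sigma\ge\frac{G_Q(h_1)}{h_1}-\frac{G_Q(h_0)}{h_0}+\frac{\gamma_Q(h_1)}{h_1}-\frac{\gamma_Q(h_0)}{h_0}.
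\end{equation}

\emph{Covering.} This step is the Shearer-type argument~\cite{CGFS86} used in~\cite{Sun26}. Fix $\cH\subseteq\cA^c$ of size $h_1$ and order the links inside it. Put $c_e=H(X_e\,|\,X_{<e},V_{\cH^c},Q)$, where $X_{<e}$ denotes the messages on the earlier links. Then $\sum_ec_e=H(X\,|\,V_{\cH^c},Q)$. For $\cB\subset\cH$, the view $V_{\cB^c}$ contains $V_{\cH^c}$ and every message that is not inside $\cB$. The chain rule over the links inside $\cB$ therefore gives $H(X\,|\,V_{\cB^c},Q)\le\sum_{e\subseteq\cB}c_e$. Averaging over the subsets $\cB$ of size $h_0$, and then over $\cH$,
\[
\gamma_Q(h_0)\le\frac{h_0(h_0-1)}{h_1(h_1-1)}\,\gamma_Q(h_1).
\]
So the last two terms of~\eqref{eq:telescope} add up to at least $(h_1-h_0)\gamma_Q(h_1)/(h_1(h_1-1))$, which proves~\eqref{eq:transition}.
\end{proof}

\subsection{Example: The Converse for $(K,T)=(5,2)$}

\begin{example}
We omit $o(L)$ terms. Take $\cH=\{1,2,3\}$ and $\cS=\{4,5\}$.

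\emph{Pairwise inner products.} Let $Q=W$. Security gives $H(Q\,|\,V_\cS)=3L$. The coalition $\{2,3\}$ learns nothing about $W_1$, so by Lemma~\ref{lem:recover} the messages on its boundary reveal $W_2$ and $W_3$. Hence $H(Q\,|\,V_{\cS\cup\{1\}})=0$, and likewise for parties $2$ and $3$. Given the view of $\cS$, the three honest parties thus hold a common secret of $3L$ symbols. By Lemma~\ref{lem:step}, their triangle carries at least $2\cdot3L$ symbols, twice the entropy of that secret. Each link lies in $3$ of the $10$ triangles, so $R_X\ge60/3=20$.

\emph{Product of two sums.} Now let $Q$ be the two sums. Again $H(Q\,|\,V_{\cS\cup\{j\}})=0$ for $j\in\cH$, while $H(Q\,|\,V_\cS)=2L$. The messages also determine the honest inputs, which keep $4L$ symbols of uncertainty given $(V_\cS,Q)$. Apply Lemma~\ref{lem:step} to $(Q,X)$. The three terms $H(X\,|\,V_{\cS\cup\{j\}},Q)$ each concern one link of the triangle given the other two, so they add up to at most $H(X\,|\,V_\cS,Q)$. The triangle therefore carries at least
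\[
2H(Q\,|\,V_\cS)+H(X\,|\,V_\cS,Q)\ge4L+4L
\]
symbols, and $R_X\ge80/3$.
\end{example}

\subsection{Proof of the Converse of Theorem~\ref{thm:main}}

Consider protocols that have vanishing error and satisfy~\eqref{eq:weak}. Let $A_k$ and $B_k$ be the values of $\alpha_k$ and $\beta_k$ on the $L$ samples. All their symbols are independent and uniform. Put
\[
Y=(A_k,B_k)_{k\in[K]},\qquad Q=(A_1,\ldots,A_K,B_\Sigma).
\]
Fix $\cA$ with $|\cA|<T$, and let $\bar a$ be the average of $a_k$ over $k\notin\cA$. We use Lemma~\ref{lem:transition} with $h_0=T$ and $h_1=K-T$.

\emph{Recoverability.} Let $1\le|\cB|\le T$ and $d\in[D]$, and suppose that $C_{d,\cB}$ has rank $r\ge1$. Write $C_{d,\cB}=P^\top P'$, where $P$ and $P'$ have $r$ linearly independent rows. Let $\Phi=(P'W_\cB(\ell))_{\ell\in[L]}$ and $\Psi=(PW_{\cB^c}(\ell))_{\ell\in[L]}$. Then $F_d$ has the form required by Lemma~\ref{lem:recover}. The vector $\Psi$ is uniform and independent of $\Omega_\cB$, so~\eqref{eq:weak} gives $H(\Psi\,|\,V_\cB)\ge rL-o(L)$. Hence $H(\Phi\,|\,X_{\partial\cB})=o(L)$. As $d$ varies, the rows of the matrices $P'$ span $\cL_\cB$, so (T2) gives
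\begin{equation}\label{eq:recovered}
H\Big(A_\cB,\sum_{k\in\cB}B_k\,\Big|\,X_{\partial\cB}\Big)=o(L).
\end{equation}
The view $V_{\cB^c}$ contains $X_{\partial\cB}$ and the inputs outside $\cB$. So the sets of size $T$ in~\eqref{eq:recovered} give $G_Q(h_0)=o(L)$. The sets of size $1$ give $H(Y\,|\,X)=o(L)$.

\emph{Coalition bound.} Let $|\cT|=T$. By~\eqref{eq:weak}, replacing $\Omega_\cT$ by $V_\cT$ in the conditioning changes the entropy of any function of $W$ by $o(L)$. Hence
\[
H(Q\,|\,V_\cT)=\Big(\sum_{k\notin\cT}a_k+b\Big)L-o(L),\qquad H(Y\,|\,V_\cT)=\Big(\sum_{k\notin\cT}a_k+h_1b\Big)L-o(L).
\]
The first equation gives $G_Q(h_1)=(h_1\bar a+b)L-o(L)$. Since $Q$ is a function of $Y$, the two together give
\[
H(X\,|\,V_\cT,Q)\ge H(Y\,|\,V_\cT,Q)-H(Y\,|\,X)=(h_1-1)bL-o(L),
\]
and the same bound holds for the average $\gamma_Q(h_1)$.

\emph{Rate.} By~\eqref{eq:transition},
\[
\frac\sigma L\ge\frac1{K-2T}\Big(\bar a+\frac b{K-T}\Big)+\frac b{K-T}-o(1)=\frac1{K'}\sum_{k\notin\cA}\rho_k-o(1).
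\]
Since $\eta=o(L)$, the second bound of~\eqref{eq:costs} is the randomness constraint of~\eqref{eq:region} for $\cA$. The first bound, with $\cA=\emptyset$, is the communication constraint.\qed

\section{Achievability}\label{sec:scheme}

\subsection{Extreme Points}\label{sec:extreme}

Let $c(m)=\max(m-K+T,0)$ and $g(\cB)=c(|\cB|)\sum_{k\in\cB}\rho_k$. The randomness constraints of~\eqref{eq:region}, together with nonnegativity, say that $\sum_{k\in\cB}R_{Z_k}\ge g(\cB)$ for all $\cB\subseteq[K]$. For $j\notin\cB$,
\[
g(\cB\cup\{j\})-g(\cB)=c(|\cB|+1)\rho_j+\big(c(|\cB|+1)-c(|\cB|)\big)\sum_{k\in\cB}\rho_k
\]
is nonnegative and nondecreasing in $\cB$. So $g$ is nondecreasing and supermodular, with $g(\emptyset)=0$.

For such $g$, Edmonds' theorem~\cite{Edmonds70} states that the polyhedron consists of the vectors that dominate a convex combination of the greedy vectors. There is one greedy vector for each ordering of $[K]$. Its entry at $j$ is $g(\cB\cup\{j\})-g(\cB)$, where $\cB$ is the set of parties before $j$. An ordering that ends with $p_T,\ldots,p_1$ gives~\eqref{eq:extreme}. It therefore suffices to achieve the convex combinations of the points~\eqref{eq:extreme} with $R_X=(K-1)\sum_k\rho_k$.

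\subsection{Example: An Extreme Point for $(K,T)=(5,2)$}

\begin{example}
Consider the product of two sums, with $q\ge8$, and take the samples three at a time. Each party places its three $x$-symbols at three points of a random polynomial of degree at most $4$, and the five parties get the values at five other points. Party $j$ adds the five values it holds and obtains $d_j$. Each of the three sums $x_\Sigma(\ell)$ is a fixed linear combination of $d_1,\ldots,d_5$. Party $j$ now deals a Shamir sharing of $d_j$ of degree $2$, and the same combinations of these sharings are Shamir sharings of the three sums. The $y$-symbols are handled alike. Local products of shares, weighted by Lagrange coefficients and summed over all samples, are then additive shares of $F$.

For three samples this takes $20$ sharings, each with $4$ transmitted symbols and $2$ random symbols. Take the random symbols to be the shares of parties $1$ and $2$. Party $1$ draws its share of all $20$ sharings, and also the share of party $2$ in the $4$ sharings that party $1$ deals. Party $2$ draws its share of the other $16$. A share drawn by its holder travels to the dealer instead of from it. The rates are $R_X=80/3$ and $(R_{Z_1},\ldots,R_{Z_5})=(8,16/3,0,0,0)$.
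\end{example}

\subsection{A Scheme at Every Extreme Point}\label{sec:scheme-main}

\emph{Field.} Choose an odd $\kappa$ with $q^\kappa\ge2K$, and let $\F=\F_{q^\kappa}$. An extension of odd degree has a basis that is orthonormal for the form $\mathrm{Tr}(uv)$, where $\mathrm{Tr}$ is the trace to $\Fq$~\cite{SL80}. Using this basis, identify $2\kappa$ symbols of $\Fq$ with a \emph{block} $u\in\F^2$. The inner product over $\Fq$ of two blocks $u,u'$ is then $\mathrm{Tr}(u^\top u')$.

\emph{Two kinds of sharing.} Fix distinct points $\zeta_1,\ldots,\zeta_K,\xi_1,\ldots,\xi_{K-T}\in\F$. A sharing is a polynomial $\pi$ with coefficients in $\F^2$, and the share of party $k$ is the block $\pi(\zeta_k)$.
\begin{itemize}
\item A \emph{dense sharing} of blocks $u_1,\ldots,u_{K-T}$ has $\deg\pi<K$ and $\pi(\xi_i)=u_i$.
\item A \emph{product sharing} of blocks $u_1,\ldots,u_{K-2T}$ has $\deg\pi<K-T$ and $\pi(\xi_i)=J_iu_i$.
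\end{itemize}
To define the $2\times2$ matrices $J_i$, let $\theta$ range over the $2K-2T$ points $\zeta_1,\ldots,\zeta_K,\xi_1,\ldots,\xi_{K-2T}$, and put $\lambda_\theta=\prod_{\theta'\ne\theta}(\theta-\theta')^{-1}$. Every element of a finite field is a sum of two squares. Write $-1/\lambda_{\xi_i}=s^2+t^2$ and let $J_i=\left(\begin{smallmatrix}s&t\\-t&s\end{smallmatrix}\right)$, so that $\lambda_{\xi_i}J_i^\top J_i=-I$.

Both kinds of sharing are $\F$-linear. In both, the secret blocks and arbitrary values for any $T$ shares determine exactly one sharing. Thus any $T$ shares of a uniformly chosen sharing of a given secret are independent and uniform.

Let $\pi,\pi'$ be product sharings of $(u_i)$ and $(u_i')$. The polynomial $\pi^\top\pi'$ has degree at most $2K-2T-2$. By Lagrange interpolation, $\sum_\theta\lambda_\theta\pi(\theta)^\top\pi'(\theta)$ is its coefficient of degree $2K-2T-1$, which is zero. Hence
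\begin{equation}\label{eq:product}
\sum_{i\in[K-2T]}\mathrm{Tr}(u_i^\top u_i')=\sum_{k\in[K]}\mathrm{Tr}\big(\lambda_{\zeta_k}\pi(\zeta_k)^\top\pi'(\zeta_k)\big),
\end{equation}
and party $k$ can compute the $k$-th term on the right.

\emph{Phase 1: sharing.} Divide the samples into batches of $2\kappa(K-T)(K-2T)$, padding the last one with zeros. Within a batch, the values of each entry of $\alpha_k$ or $\beta_k$ form an array of blocks with $K-T$ rows and $K-2T$ columns.
\begin{itemize}
\item For each entry of $\alpha_k$, party $k$ deals a product sharing of every row.
\item For each of the $b$ entries of $\beta$, every party $k$ deals a dense sharing of every column of its array. Party $j$ adds its shares over the dealers and obtains a row $d_j$ of $K-2T$ blocks. It then deals a product sharing of $d_j$.
\end{itemize}
In the second case, interpolation gives scalars $\Lambda_{ij}\in\F$ such that row $i$ of the sum of the $K$ arrays is $\sum_j\Lambda_{ij}d_j$. Taking the same combination of their shares, the parties obtain a product sharing of this row. They now hold a product sharing of every row of every entry of $(\alpha_1,\ldots,\alpha_K,\beta_\Sigma)$.

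\emph{Who draws the randomness.} Fix the suppliers $p_1,\ldots,p_T$. In every sharing that is dealt, their shares are fresh uniform blocks. The share of $p_t$ is drawn by the dealer if the dealer is one of $p_1,\ldots,p_t$. Otherwise $p_t$ draws it and sends it to the dealer in a preliminary round. The dealer completes the sharing and sends each share to its holder, unless the holder drew it. Exactly one block crosses each of the $K-1$ links at the dealer.

\emph{Phase 2: local products.} By (T1), $F_d$ is an $\Fq$-linear combination of inner products of shared rows, plus local terms. By~\eqref{eq:product}, each party $k$ can compute a vector $o_k\in\Fq^D$ with $\sum_ko_k=F$. For each pair $i<j$, party $i$ draws a uniform vector in $\Fq^D$ and sends it to party $j$. Party $i$ adds it to $o_i$, and party $j$ subtracts it from $o_j$. The parties send the results to the destination, which adds them to its own and obtains $F$.

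\emph{Security.} Fix the inputs and a coalition. Its view in phase 1 is equivalent to its inputs, the sharings dealt by its members, and its shares of the other sharings. Go through the sharings with the dense ones first. If the dealer is honest, the shares of the coalition are uniform given all earlier sharings. If the dealer is in the coalition, the sharing is uniform subject to a secret that the coalition already knows. So the distribution of this view depends only on the inputs of the coalition.

In phase 2 the coalition sees fresh uniform vectors. If it contains the destination, it also sees the masked vectors of the honest parties. The masks exchanged among honest parties make these uniform subject to their sum, and that sum is determined by $F$ and what the coalition already knows. Hence the distribution of $V_\cT$ depends on the inputs only through $W_\cT$ and, if $K\in\cT$, through $F$. Since $Z_\cT$ is part of $V_\cT$, this implies~\eqref{eq:security}.

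\emph{Rate.} In each batch party $k$ deals
\[
a_k(K-T)+b(K-2T+1)=(K-T)(K-2T)\rho_k
\]
sharings, and each sharing costs $K-1$ blocks. Phase 2 and the padding cost $O(1)$ symbols of communication and randomness. So $R_X\to(K-1)\sum_k\rho_k$. Supplier $p_t$ draws one block for each sharing whose dealer is outside $\{p_1,\ldots,p_{t-1}\}$, and $T-t$ more for each sharing that it deals itself. This gives~\eqref{eq:extreme}. Using different lists of suppliers in different batches, followed by a single phase 2, gives every convex combination. This proves Theorem~\ref{thm:main}.\qed

\section{Generalizations}\label{sec:gen}

The first two problems below have outputs as long as the inputs. The third has servers and a different family of coalitions.

\subsection{Degree Reduction}

Let $q>K$, and fix distinct nonzero points $\zeta_1,\ldots,\zeta_K\in\Fq$. Party $k$ holds a uniform $W_k\in\Fq^L$ and must compute $L$ shares from its view. For every $\ell$, the $\ell$-th shares must be the values at $\zeta_1,\ldots,\zeta_K$ of a polynomial of degree at most $T$ whose value at $0$ is $W_\Sigma(\ell)$. There is no destination, and security means $I(W;V_\cT\,|\,\Omega_\cT)=0$ for every coalition. For $K=2T+1$, a sharing of degree $2T$ is an additive sharing up to fixed nonzero scalars, so this is the degree reduction step that follows a local multiplication of Shamir shares.

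\begin{theorem}\label{thm:degree}
For $1\le T\le K-2$, the capacity region of this conversion is~\eqref{eq:region} with $\rho_k=2/(K-T)$. In particular, the optimal communication rate is $2K(K-1)/(K-T)$ and the optimal total randomness rate is $2KT/(K-T)$.
\end{theorem}

\begin{proof}
\emph{Converse.} Use Lemma~\ref{lem:transition} with $Q=W_\Sigma$ and $h_0=h_1-1$. Any $T+1$ parties know $Q$ and any $T$ parties know nothing about it, so $G_Q(h_0)=0$ and $G_Q(h_1)=L$. The $K-1\ge T+1$ parties other than $k$ know the sum, and hence $W_k$. By~\eqref{eq:cut},
\[
H(W_k\,|\,X_{\partial\{k\}})=H(W_k\,|\,X_{\partial\{k\}},\Omega_{\{k\}^c})=0.
\]
So $H(X\,|\,V_\cT,Q)\ge H(W\,|\,V_\cT,Q)=(h_1-1)L$ whenever $|\cT|=T$. Now~\eqref{eq:transition} gives $\sigma\ge2L/(K-T)$ for every $\cA$, and~\eqref{eq:costs} with $\eta=0$ gives the constraints.

\emph{Achievability.} Run phase 1 with $a_k=0$ and $b=1$, using the given points $\zeta_k$, arrays with a single column, and Shamir sharings of degree $T$ in place of product sharings. These are also $\F$-linear and determined by the secret and any $T$ shares, so the analysis of phase 1 is unchanged. Since $\zeta_k\in\Fq$, a Shamir sharing of a block is a Shamir sharing over $\Fq$ of each of its symbols. Every party deals two sharings per $K-T$ blocks, which is $\rho_k=2/(K-T)$.
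\end{proof}

\subsection{The Multiplication Gate}

Let party $k$ hold $W_k=(x_k,y_k,z_k)$, three uniform vectors in $\Fq^L$, and let the destination compute all $L$ symbols
\[
F(\ell)=x_\Sigma(\ell)\,y_\Sigma(\ell)+z_\Sigma(\ell),\qquad\ell\in[L],
\]
subject to~\eqref{eq:security}. This multiplies additively shared values symbol by symbol: the vectors $-z_1,\ldots,-z_{K-1},F-z_K$ are fresh additive shares of the products.

\begin{theorem}\label{thm:gate}
For $K=2T+1\ge3$ and $q>K$, the optimal communication rate of the gate is $5K(K-1)/(K-T)$, the optimal total randomness rate is $T(5K-1)/(K-T)$, and one scheme achieves both. For all $1\le T<K/2$ and all $q$,
\[
R_X\ge\Big(3+\frac2{K-2T}\Big)\frac{K(K-1)}{K-T}.
\]
\end{theorem}

\begin{proof}
\emph{Converse.} Since $F$ is a function of $W$, both cases of~\eqref{eq:security} give
\begin{equation}\label{eq:givenF}
I(W;V_\cT\,|\,\Omega_\cT,F)=0.
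\end{equation}
The vector $z_k$ of an honest party masks $F$. So $(x_k,y_k)_{k\notin\cT}$ is uniform given $(\Omega_\cT,F)$, and by~\eqref{eq:givenF} it is uniform given $V_\cT$. Use Lemma~\ref{lem:transition} with $\cA=\emptyset$, $h_0=T$ and $Q=(x_\Sigma,y_\Sigma)$. Then $G_Q(h_1)=2L$.

For $1\le|\cB|\le T$, apply Lemma~\ref{lem:recover} to the symbol $\sum_\ell F(\ell)$, with $\Phi=\sum_{k\in\cB}(x_k,y_k)$ and $\Psi=\sum_{k\notin\cB}(y_k,x_k)$. It gives $H(\Phi\,|\,X_{\partial\cB})=o(L)$. Hence $G_Q(h_0)=o(L)$, and $H(x_k,y_k\,|\,X_{\partial\{k\}})=o(L)$ for all $k$. For $k\ne K$, the pair $(X_{\partial\{k\}},\Omega_{\{k\}^c})$ determines $F$, so~\eqref{eq:cut} gives
\[
H(z_k\,|\,X_{\partial\{k\}})=H(z_k\,|\,X_{\partial\{k\}},\Omega_{\{k\}^c})\le H(x_k,y_k\,|\,X_{\partial\{k\}})=o(L).
\]
The remaining vector $z_K$ is determined by $F$ and the other inputs. Thus $H(W\,|\,X,F)=o(L)$. For $|\cT|=T$, using~\eqref{eq:givenF},
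\[
H(X\,|\,V_\cT,Q)\ge H(W\,|\,V_\cT,Q,F)-o(L)=H(W\,|\,\Omega_\cT,Q,F)-o(L)=3(h_1-1)L-o(L).
\]
By~\eqref{eq:transition}, $\sigma\ge(3+2/(K-2T))L/(K-T)-o(L)$. The leakage to $\cT$ is at most $L$ if $K\in\cT$ and is zero otherwise, so $\eta\le TL/K$. All the lower bounds now follow from~\eqref{eq:costs}.

\emph{Achievability.} Convert $x_\Sigma$ and $y_\Sigma$ into Shamir sharings by Theorem~\ref{thm:degree}. Each party multiplies its two shares of each sample, scales the result by its Lagrange coefficient for degree $2T=K-1$, and adds $z_k(\ell)$. These values sum to $F(\ell)$. Add them with the scheme of~\cite[Theorem~1]{Sun26}, which is perfectly secure and has communication rate $K(K-1)/(K-T)$ and total randomness rate $T(K-1)/(K-T)$. Perfect security for uniform inputs implies that, for every fixed input, the distribution of the view of a coalition depends only on its own inputs and, if it contains the destination, on the sum. The two conversions reveal nothing, so the composition satisfies~\eqref{eq:security}. The rates add up to the stated values.
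\end{proof}

\subsection{Servers}

Let $U\ge2$ \emph{users} hold $m_1,\ldots,m_U\ge1$ uniform vectors of length $L$, and let there be $K$ \emph{servers} without input. Any two of these $U+K$ parties share a secure link, and every message is counted. A coalition is any set of users together with at most $T$ servers. One of the parties is the destination and computes all inner products between vectors of different users, with security defined as in~\eqref{eq:security}. For $U=2$, this is the product of an $m_1\times L$ matrix and an $L\times m_2$ matrix.

\begin{theorem}\label{thm:server}
For $1\le T<K/2$, the optimal communication rate is $\dfrac K{K-2T}\displaystyle\sum_{u\in[U]}m_u$.
\end{theorem}

The upload alone can be lowered to its minimum $K/(K-T)$ per input symbol~\cite{KKES19} if the servers talk to each other~\cite{MLG20}. Theorem~\ref{thm:server} shows that, when users may collude with servers, no such interaction lowers the total.

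\begin{proof}
\emph{Converse.} Merge users $2,\ldots,U$ into one party and discard the messages among them, so that we may assume $U=2$. Let $L_u$ be the total length of the messages between user $u$ and the servers, and $L_{\mathrm s}$ that of the messages among the servers. Let $G(r)$ be the average of $H(W_2\,|\,V_{\cH^c})$ over the sets $\cH$ that consist of user $2$ and $r$ servers, with the complement taken among all parties.

For $r=K-T$, the set $\cH^c$ is a coalition, so $G(K-T)=m_2L-o(L)$. For $r=T$, the set $\cH$ is a coalition. Lemma~\ref{lem:recover}, with $\Phi$ any vector of user $2$ and $\Psi$ a vector of user $1$, then gives $G(T)=o(L)$. Apply Lemma~\ref{lem:step} with $Q=W_2$. The term in which user $2$ joins $\cH^c$ vanishes, and averaging gives
\[
r\,G(r)-r\,G(r-1)\le\frac rKL_2+\frac{r(r-1)}{K(K-1)}L_{\mathrm s}.
\]
Divide by $r$ and sum over $T<r\le K-T$. The mean of $r-1$ on this range is $(K-1)/2$, so
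\[
m_2L-o(L)\le\frac{K-2T}K\Big(L_2+\frac{L_{\mathrm s}}2\Big).
\]
Adding the same bound for user $1$ proves the converse.

\emph{Achievability.} Each user deals product sharings of its vectors to the $K$ servers, drawing the randomness itself and sending $K$ blocks for every $K-2T$ blocks of input. Phase 2 is then run among the servers and the destination. A coalition sees at most $T$ shares of each sharing of an honest user, so security follows as in Section~\ref{sec:scheme-main}.
\end{proof}

\section{Conclusion}

An inner product must be hidden from $T$ parties and exposed to $K-T$ parties, and the traffic limits the speed of this transition. This principle gives the exact rates in Table~\ref{tab:summary}, against all interactive protocols.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llll}
\toprule
Task & Range & Optimal $R_X$ & Optimal $R_Z$\\
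\midrule
Sum \cite{Sun26} & $T\le K-2$ & $\frac{K(K-1)}{K-T}$ & $\frac{T(K-1)}{K-T}$\\
Pairwise inner products (Thm.~\ref{thm:main}) & $T<K/2$ & $\frac{K(K-1)}{K-2T}$ & $\frac{KT}{K-2T}$\\
Type $(a_1,\ldots,a_K;b)$ (Thm.~\ref{thm:main}) & $T<K/2$ & $(K-1)\sum_k\rho_k$ & $T\sum_k\rho_k$\\
Degree reduction (Thm.~\ref{thm:degree}) & $T\le K-2$, $q>K$ & $\frac{2K(K-1)}{K-T}$ & $\frac{2KT}{K-T}$\\
Multiplication gate (Thm.~\ref{thm:gate}) & $K=2T+1$, $q>K$ & $\frac{5K(K-1)}{K-T}$ & $\frac{T(5K-1)}{K-T}$\\
Servers (Thm.~\ref{thm:server}) & $T<K/2$ & $\frac{K}{K-2T}\sum_um_u$ & not studied\\
\bottomrule
\end{tabular}
\caption{Optimal rates per sample, for $T\ge1$.}\label{tab:summary}
\end{table}

Two cases remain open. For $T\ge2$, some quadratic functions have no type, for example an inner product between just two of the $K$ parties. For the symbolwise gate with $K>2T+1$ or $q\le K$, we do not know whether the lower bound of Theorem~\ref{thm:gate} is tight.

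\appendix

\section{Proof of Theorem~\ref{thm:types}}\label{app:types}

Write a quadratic form $f$ as local terms plus $\sum_{j<k}w_j^\top C^f_{jk}w_k$, and put $C^f_{kj}=(C^f_{jk})^\top$. The spaces $\cL_\cB$ depend only on the span $\mathcal F$ of $f_1,\ldots,f_D$.

\emph{Part (iii).} Let $\alpha_k$ be a basis of $\cL_{\{k\}}$, so that (T2) holds. The rows of $C^f_{jk}$ lie in $\cL_{\{k\}}$ and its columns lie in $\cL_{\{j\}}$. So each cross term is bilinear in $(\alpha_j,\alpha_k)$, which is (T1).

\emph{Part (ii).} Choose the coefficients uniformly, and let $|\cB|=t\le T$. Then $C_{1,\cB}$ is a uniform $(K-t)m\times tm$ matrix. By a union bound over nonzero vectors, it has a nontrivial kernel with probability at most $q^{tm-(K-t)m}\le q^{-(K-2T)m}$. There are fewer than $2^K$ sets $\cB$. If no such kernel exists, $\alpha_k=w_k$ satisfies (T1) and (T2).

\emph{Part (i).} Let $\cU$ be the span of the rows of all $C^f_{jk}$, $f\in\mathcal F$. Let $\cU_0\subseteq\cU$ be the span of the rows of all differences $C^f_{jk}-C^f_{jk'}$ with $j,k,k'$ distinct. Extend a basis of $\cU_0$ to a basis of $\cU$. Applying the first part of this basis to $w_k$ defines $\alpha_k$, and applying the rest defines $\beta_k$. Thus $a=\dim\cU_0$ and $b=\dim\cU-\dim\cU_0$.

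For (T2), fix $k\in\cB$ and distinct $j,k'\notin\cB$, which exist because $K-T\ge2$. By symmetry, the rows of $C^f_{jk}$ for these particular indices span $\cU$ as $f$ ranges over $\mathcal F$, and the rows of $C^f_{jk}-C^f_{jk'}$ span $\cU_0$. Let $f'\in\mathcal F$ be $f$ minus the form obtained from $f$ by exchanging $w_k$ and $w_{k'}$. Then $C^{f'}_{jk}=C^f_{jk}-C^f_{jk'}$, and $C^{f'}_{ji}=0$ for every other $i\in\cB$. Hence $uw_k\in\cL_\cB$ for all $u\in\cU_0$ and all $k\in\cB$. Next, a row $u$ of $C^f_{jk}$ gives a form $\sum_{i\in\cB}u_iw_i\in\cL_\cB$, where $u_i$ is the same row of $C^f_{ji}$. Since $u_i-u\in\cU_0$, we get $u\sum_{i\in\cB}w_i\in\cL_\cB$. This proves (T2).

For (T1), the rows and columns of $C^f_{jk}$ lie in $\cU$, so the cross term of $j$ and $k$ has a unique expression
\[
\alpha_j^\top P_{jk}\alpha_k+\alpha_j^\top M_{jk}\beta_k+\alpha_k^\top M_{kj}\beta_j+\beta_j^\top S_{jk}\beta_k,\qquad S_{kj}=S_{jk}^\top.
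\]
By the definition of $\cU_0$, the coefficients of $\beta_k$ do not depend on $k$, so $M_{jk}=M_j$ and $S_{jk}=S_j$. Then $S_j=S_k^\top$ for all $j\ne k$. Since $K\ge3$, all $S_j$ equal one symmetric matrix $S$. Up to local terms,
\[
f=\sum_{j<k}\alpha_j^\top P_{jk}\alpha_k+\sum_j\alpha_j^\top M_j\beta_\Sigma+\tfrac12\beta_\Sigma^\top S\beta_\Sigma,
\]
where the factor $\frac12$ exists because $q$ is odd.\qed

\section{Relation to Results in Theoretical Computer Science}\label{app:tcs}

\emph{Lower bounds for functions.} The bound of~\cite{DLN19} comes from a three-party inner product problem and controls the traffic at the party, or group of parties, that has neither factor. It matches known protocols up to a constant factor when $T$ is proportional to $K$. Damg{\aa}rd, Li and Schwartzbach~\cite{DLS21} prove related bounds for general functions and for active adversaries. Hoover, Persiano and Yeo~\cite{HPY26} study random oracles and quantum communication. In those lower bounds, private input bits typically select who receives the output, whereas we have one destination and messages of fixed lengths. Lemma~\ref{lem:step} keeps every honest party separate and charges only the links among them. This is what makes it exact for all $K$ and $T$, and what lets it bound the randomness as well.

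\emph{Cost per gate.} Damg{\aa}rd, Nielsen, Polychroniadou and Raskin~\cite{DNPR16} show that protocols that work gate by gate must communicate for multiplications. For $K=2T+1$, the protocols of~\cite{DN07,GSZ20,ATLAS21} multiply shares locally and then reduce the degree, with amortized costs of about $6$, $5.5$ and $4$ symbols per party. Theorem~\ref{thm:degree} gives the minimum $4(K-1)/(K+1)$ per party, so the constant $4$ of ATLAS~\cite{ATLAS21} cannot be lowered. This statement concerns protocols that reduce an arbitrary sharing of degree $2T$, with all preprocessing counted. It does not exclude savings from using the original sharings of the two factors, or from evaluating a circuit in some other way. Theorems~\ref{thm:main}, \ref{thm:gate} and~\ref{thm:server} place no restriction of this kind on the protocol.

\end{document}
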